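\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\renewcommand\labelenumi{(\roman{enumi})}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CR}{\mathcal{D}}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\half}{\frac12}
\newcommand{\leqs}{\lesssim}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}

\title[A short proof of quantitative stability]{A short proof of quantitative stability near infinitely concentrated minimisers}
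\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rupflin and Woodward proved that a degree $1$ map from a closed surface of positive genus to $S^2$ whose Dirichlet energy is close to $4\pi$ is close to a highly concentrated bubble, with sharp bounds on both the distance and the bubble scale. We give a short, self-contained proof of their theorem which uses no flow, no {\L}ojasiewicz estimate and no bubbling analysis. A centre of mass condition locates the bubble, the spectral gap of the round sphere controls the distance to it, and the scale is bounded by testing the Cauchy--Riemann equation against one harmonic $1$-form.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Throughout, $(\Si,g_\Si)$ is a closed, connected, oriented surface of genus $\gamma\geq1$. The Dirichlet energy
\[
E(v):=\tfrac12\int_\Si\abs{\na v}^2\,dv_{g_\Si}
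\]
of a map $v:\Si\to S^2\subset\R^3$ depends only on the conformal class of $g_\Si$, so we take $g_\Si$ to be flat or hyperbolic. Among maps of degree $1$ the infimum of $E$ is $4\pi$. It is not attained, since a minimiser would be a biholomorphism from $\Si$ to $S^2$. It is approached by maps that are nearly constant away from one point, and that near this point resemble a rotated copy of the bubble
\[
\pi_\la(x):=\pi(\la x),\qquad \pi(x):=\Big(\frac{2x}{1+\abs x^2},\frac{1-\abs x^2}{1+\abs x^2}\Big),\qquad x\in\R^2,
\]
with $\la$ large. The stability problem asks how well the energy defect
\[
\de_v:=E(v)-4\pi
\]
of an arbitrary degree $1$ map controls its distance from such a configuration.

To state the answer, let $I$ be the injectivity radius of $(\Si,g_\Si)$. For $a\in\Si$ let $F_a:B_I(a)\to\DD_\iota=\{\abs x<\iota\}$ be a standard conformal chart, that is, an orientation preserving isometry onto a disc centred at the origin of the Euclidean plane or of the Poincar\'e disc. The radius $\iota$ and the metric on $\DD_\iota$ do not depend on $a$, and a ball $B_R(a)$ with $R\leq I$ corresponds to a disc of radius comparable to $R$. We write $v_a:=v\circ F_a^{-1}$ and $g_{\pi,\la}:=\pi_\la^*g_{S^2}$.

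The purpose of this paper is to give a simple proof of the following theorem.

\begin{thm}[Rupflin--Woodward {\cite[Theorem 1.1]{RW}}]\label{thm:main}
There is a constant $C=C(\Si,g_\Si)$ such that for every $v\in H^1(\Si,S^2)$ of degree $1$ one can find $\RR\in SO(3)$, $a\in\Si$, $p\in S^2$ and $\la>1$ with the following properties.
\begin{enumerate}
\item Away from $a$, the map is close to the constant $p$:
\begin{align}
\norm{\na v}_{L^2(\Si\setminus B_R(a),g_\Si)}&\leq CR^{-1}\de_v^\half\quad\text{for all }R\in(0,I),\label{claim:tail}\\
\norm{v-p}_{L^2(\Si,g_\Si)}&\leq C\de_v^\half(1+\abs{\log\de_v})^\half.\label{claim:L2}
\end{align}
\item Near $a$, the map is close to a concentrated bubble:
\begin{align}
\norm{v_a-\RR\pi_\la}_{H^1(\DD_\iota,g_{\pi,\la})}&\leq C\de_v^\half,\label{claim:bubble}\\
\la^{-1}&\leq C\de_v^\half.\label{claim:scale}
\end{align}
\end{enumerate}
\end{thm}

All four rates are optimal, see \cite{RW}. The proof given there, which is the only earlier one we know of, evolves the map together with the domain metric by a gradient flow that degenerates $\Si$ to a punctured sphere. The flow is controlled by new {\L}ojasiewicz estimates, which build on work of Malchiodi, Rupflin and Sharp \cite{MRS} and of Rupflin \cite{R-Loj}. The flow and these estimates have an interest of their own, and our argument does not recover them.

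For degree $1$ maps from $S^2$ to itself, quantitative stability is due to Bernand-Mantel, Muratov and Simon \cite{BMS}. Shorter proofs were found by Topping \cite{Topping} and by Hirsch and Zemas \cite{HZ}; see \cite{GLZ} for higher dimensions and \cite{R-Rig} for higher degrees. Monteil, Muratov, Simon and Slastikov \cite{MMSS} used the result of \cite{BMS} on planar domains with constant boundary data, where a bubble also has an energy cost of order $\la^{-2}$.

The closest precedent for our method is \cite{HZ}. Hirsch and Zemas arrange that the map has mean zero, by a topological argument of the kind introduced by Hersch \cite{Hersch} and also used in \cite{Topping}. They then observe that the energy defect is the defect in the Poincar\'e inequality on $S^2$, so that the map is close to a linear one. We borrow both ideas, though we do not use the stability theorem on $S^2$ itself. What we add is a way of running this argument on $\Si$ with an error of order $\la^{-1}$, and an identity which bounds this error by $\de_v^\half$.

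\medskip
\textit{Overview of the proof:}\\
We first choose $a$ and a large $\la$ so that $v$ has mean zero with respect to the area measure of $g_{\pi,\la}$ on $B_I(a)$. In this metric $B_I(a)$ is a round sphere with a cap of area $O(\la^{-2})$ removed. The gap between the eigenvalues $2$ and $6$ of $S^2$ then shows that $v$ is within $O(\de_v^\half+\la^{-1})$ of a linear image of the bubble, and the constraint $\abs v=1$ makes the linear map almost orthogonal.

To bound $\la^{-1}$ we take a harmonic $1$-form $\eta$ with $\eta(a)\neq0$ and consider
\[
\int_\Si(v\times dv)\wedge\eta .
\]
This is $O(\de_v^\half)$, because $v\times dv$ equals $-*dv$ up to an error of that size in $L^2$, and $*dv\wedge\eta$ is exact. For the bubble, on the other hand, it has size $\la^{-1}$. Comparing the two gives \eqref{claim:scale}. On a flat domain this integral is related to the moments of the topological charge density that Papanicolaou and Tomaras \cite{PT} use to define the momentum of a magnetic soliton. The form $\eta$ exists because the holomorphic $1$-forms on $\Si$ have no common zero. The same fact determines the sign of the leading term in the energy expansions of \cite{MRS,R-Loj}.

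\medskip
\textit{Outline of the paper:}\\
Section \ref{sec:basic} introduces the measures and model maps. In Section \ref{sec:estimates} we choose $a$ and $\la$ and state the two main estimates. These give Theorem \ref{thm:main} in Section \ref{sec:main-proof}, and are proved in Sections \ref{sec:distance} and \ref{sec:scale}.

\medskip
\textit{Notation and conventions:}\\
Constants, including those implicit in $\leqs$ and $O(\cdot)$, depend only on $(\Si,g_\Si)$. Norms on $\Si$ refer to $g_\Si$ and norms on subsets of $\R^2$ to the Euclidean metric. Once $a$ is fixed we identify $B_I(a)$ with $\DD_\iota$ through $F_a$, which preserves $L^2$ norms of $1$-forms. We write $\bar f$ for the mean of $f$ over $(\Si,g_\Si)$. The Hodge star satisfies $*dx_1=dx_2$ and $*dx_2=-dx_1$.

Apart from textbook facts on Sobolev spaces, the degree and spherical harmonics, we use only the following three classical results.
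\begin{itemize}
\item[(A)] $C^\infty(\Si,S^2)$ is dense in $H^1(\Si,S^2)$, see \cite{SU}. Hence the degree, which is $\frac1{4\pi}$ times the integral of $v\cdot(\partial_1v\times\partial_2v)\,dx_1\wedge dx_2$, is integer valued and locally constant on $H^1(\Si,S^2)$.
\item[(B)] If $u\in H^1(\Si,S^2)$ is weakly harmonic, that is, if $d*(u\times du)=0$, then $u$ is smooth, see \cite{Helein}.
\item[(C)] As $\gamma\geq1$, there is no holomorphic map $\Si\to S^2$ of degree $1$. Equivalently, by Riemann--Roch, for every $a\in\Si$ there is a holomorphic $1$-form that does not vanish at $a$, see \cite[Chapter VII]{Miranda}.
\end{itemize}

\section{Definition and basic properties of the measures and model maps}\label{sec:basic}

For $v\in H^1(\Si,S^2)$ we define the $\R^3$-valued $1$-form
\[
\CR v:=v\times dv+*dv .
\]
In conformal coordinates $\CR v=(v\times\partial_1v-\partial_2v)\,dx_1+(v\times\partial_2v+\partial_1v)\,dx_2$, so $\CR v=0$ is the Cauchy--Riemann equation for maps to $S^2$. Expanding gives $\abs{\CR v}^2=2\abs{\na v}^2-4v\cdot(\partial_1v\times\partial_2v)$, and hence the familiar identity
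\begin{equation}\label{eq:defect}
\norm{\CR v}_{L^2(\Si)}^2=4\big(E(v)-4\pi\deg v\big).
\end{equation}
With $\rho_\la(x):=2\la(1+\la^2\abs x^2)^{-1}$, the bubble satisfies
\begin{equation}\label{eq:bubble}
\pi_\la+e_3=\rho_\la\,(x_1,x_2,\la^{-1}),\qquad g_{\pi,\la}=\rho_\la^2dx^2,\qquad-\Delta\pi_\la=2\rho_\la^2\pi_\la,\qquad\CR\pi_\la=0 .
\end{equation}

Let $a\in\Si$ and $\la\geq2$. We define a measure $\mu=\mu_{a,\la}$ on $\Si$ and a norm on $H^1(\Si,\R^3)$ by
\[
\int f\,d\mu:=\int_{\DD_\iota}f_a\,\rho_\la^2\,dx,\qquad\norm f_*^2:=\norm{\na f}_{L^2(\Si)}^2+\int\abs f^2d\mu .
\]
On $B_I(a)$ the density of $\mu$ is a continuous function of $\la$ and of the distance to $a$, so as an element of $L^1(\Si)$ it depends continuously on $(a,\la)$. Since
\begin{equation}\label{eq:tail}
\int_{\R^2\setminus\DD_r}\rho_\la^2\,dx=\frac{4\pi}{1+\la^2r^2},
\end{equation}
the set $\pi_\la(\DD_\iota)$ omits only a cap of area $O(\la^{-2})$. Therefore
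\begin{equation}\label{eq:cap}
\int\varphi\circ\pi_\la\,d\mu=\int_{S^2}\varphi+O\big(\la^{-2}\norm\varphi_{L^\infty}\big)\quad\text{for all }\varphi\in L^\infty(S^2).
\end{equation}

Fix $\phi\in C_c^\infty(\DD_\iota,[0,1])$ with $\phi\equiv1$ on $\DD_{\iota/2}$. Our model map $z=z_{a,\la}:\Si\to\R^3$ is
\[
z:=-e_3+\zeta,\qquad\text{where }\zeta:=\phi\,(\pi_\la+e_3)\text{ on }B_I(a)\text{ and }\zeta:=0\text{ elsewhere}.
\]
It satisfies $\abs z\leq1$, and there is no need to project it to $S^2$. On the annulus $\Om:=\DD_\iota\setminus\DD_{\iota/2}$ the function $\rho_\la$ is $O(\la^{-1})$ in $C^2$. On $\DD_\iota$ we have $\abs{\na z}\leqs\rho_\la$ and $\abs\zeta^2\leq4(1+\la^2\abs x^2)^{-1}$. Together with \eqref{eq:bubble} and \eqref{eq:tail} this gives, for $R\in(0,I)$,
\begin{equation}\label{est:z}
\norm{z-\pi_\la}_{C^2(\DD_\iota)}\leqs\la^{-1},\qquad
\norm{\na z}_{L^2(\Si\setminus B_R(a))}\leqs(\la R)^{-1},\qquad
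\norm\zeta_{L^2(\Si)}^2\leqs\la^{-2}\log\la ,
\end{equation}
as well as $\norm z_*\leqs1$. Finally, as $z=\pi_\la$ on $\DD_{\iota/2}$ and $\mu(\Om)\leqs\la^{-2}$, we get from \eqref{eq:cap} that
\begin{equation}\label{est:moments}
\mu(\Si)=4\pi+O(\la^{-2}),\qquad\int z\,d\mu=O(\la^{-2}),\qquad\int z\,\pi_\la^T\,d\mu=\tfrac{4\pi}3\Id+O(\la^{-2}).
\end{equation}

\section{Estimates for balanced maps with small energy defect}\label{sec:estimates}

We call $v\in H^1(\Si,S^2)$ \emph{balanced at} $(a,\la)$ if $\int v\,d\mu_{a,\la}=0$. To find such parameters with $\la$ large, we only need the following qualitative fact.

\begin{lemma}\label{lemma:constant}
If $v_n\in H^1(\Si,S^2)$ have degree $1$ and $\de_{v_n}\to0$, then a subsequence converges in $L^2(\Si)$ to a constant $q\in S^2$.
\end{lemma}

\begin{proof}
A subsequence converges weakly in $H^1$ and strongly in $L^2$ to some $u\in H^1(\Si,S^2)$ with $E(u)\leq4\pi$. Then $\CR v_n\to\CR u$ as distributions, so $\CR u=0$ by \eqref{eq:defect}. Thus $*(u\times du)=du$ is closed, and $u$ is smooth by (B). So $u$ is holomorphic, and $4\pi\deg u=E(u)\in[0,4\pi]$ by \eqref{eq:defect}. Degree $1$ is excluded by (C), so $E(u)=0$.
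\end{proof}

The next lemma adapts to $\Si$ the centring argument of \cite{Hersch,HZ,Topping}.

\begin{lemma}\label{lemma:balance}
For every $\La\geq2$ there is $\de_0=\de_0(\La,\Si,g_\Si)\in(0,1]$ such that every $v\in H^1(\Si,S^2)$ of degree $1$ with $\de_v<\de_0$ is balanced at some $(a,\la)\in\Si\times[\La,\infty)$.
\end{lemma}

\begin{proof}
Set $\Phi(a,\la):=\int v\,d\mu_{a,\la}$. The measures $\mu_{a,\La}$, $a\in\Si$, have the same mass and uniformly bounded densities. By Lemma \ref{lemma:constant} we can therefore choose $\de_0$ so that, whenever $\de_v<\de_0$, there is $q\in S^2$ with $q\cdot\Phi(a,\La)>0$ for all $a\in\Si$.

If $v$ is smooth, then $\Phi$ extends continuously to $\Si\times[\La,\infty]$ by $\Phi(a,\infty)=4\pi v(a)\neq0$. If $\Phi$ had no zero, then $\Phi/\abs\Phi$ would be a homotopy from a map into a hemisphere to $v$. This contradicts $\deg v=1$.

For general $v$, use (A) to choose smooth maps $v_n\to v$ in $H^1(\Si,S^2)$ of degree $1$ with $\de_{v_n}<\de_0$. They are balanced at some $(a_n,\la_n)\in\Si\times[\La,\infty)$. If these parameters have a limit point in $\Si\times[\La,\infty)$, then $v$ is balanced there. Otherwise $\la_n\to\infty$. Since the functions $\abs{\na v_n}^2$ are equi-integrable, the maps $u_n(x):=v_n(F_{a_n}^{-1}(x/\la_n))$ then satisfy $\na u_n\to0$ in $L^2_{\mathrm{loc}}(\R^2)$. So a subsequence converges almost everywhere to a constant $q'\in S^2$, and dominated convergence gives the contradiction
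\[
0=\int_{\DD_{\la_n\iota}}u_n\,\rho_1^2\,dx\to4\pi q'.\qedhere
\]
\end{proof}

For balanced maps we have the following two estimates.

\begin{prop}\label{prop:distance}
Let $v\in H^1(\Si,S^2)$ have degree $1$ and be balanced at $(a,\la)$, where $\la\geq2$. Then there is $\RR\in SO(3)$ with
\[
\norm{v-\RR z_{a,\la}}_*\leqs\de_v^\half+\la^{-1}.
\]
\end{prop}

\begin{prop}\label{prop:scale}
There is $\La=\La(\Si,g_\Si)\geq2$ with the following property. If $v\in H^1(\Si,S^2)$ has degree $1$, satisfies $\de_v\leq1$ and is balanced at $(a,\la)$ with $\la\geq\La$, then $\la^{-1}\leqs\de_v^\half$.
\end{prop}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main-proof}

Take $\La$ from Proposition \ref{prop:scale} and then $\de_0$ from Lemma \ref{lemma:balance}. If $\de_v\geq\de_0$, then $1+\norm{\na v}_{L^2(\Si)}\leqs\de_v^\half$, so the theorem holds with $\la=2$ and any $\RR$, $a$ and $p$.

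If $\de_v<\de_0$, then $v$ is balanced at some $(a,\la)$ with $\la\geq\La$, and Proposition \ref{prop:scale} gives \eqref{claim:scale}. Let $\RR$ be the rotation from Proposition \ref{prop:distance}. Then $w:=v-\RR z$ satisfies
\[
\norm w_*\leqs\de_v^\half+\la^{-1}\leqs\de_v^\half .
\]
By the triangle inequality and \eqref{claim:scale}, the first two bounds in \eqref{est:z} now give \eqref{claim:bubble} and \eqref{claim:tail} respectively.

For \eqref{claim:L2}, set $m:=\bar w-\RR e_3$, so that $v-m=(w-\bar w)+\RR\zeta$. The Poincar\'e inequality on $\Si$ and the third bound in \eqref{est:z} give
\[
\norm{v-m}_{L^2(\Si)}^2\leqs\de_v+\la^{-2}\log\la\leqs\de_v(1+\abs{\log\de_v}).
\]
Here we used that $\la^{-2}\leqs\de_v$ and that $t\mapsto t(1+\abs{\log t})$ is increasing. Let $p$ be a point of $S^2$ closest to $m$. Then $\abs{p-m}\leq\abs{v-m}$ and hence $\abs{v-p}\leq2\abs{v-m}$ almost everywhere, which proves \eqref{claim:L2}.\qed

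\section{Proof of Proposition \ref{prop:distance}}\label{sec:distance}

Write $\eps:=\de_v^\half+\la^{-1}$ and set
\[
A:=\tfrac3{4\pi}\int v\,\pi_\la^T\,d\mu\in\R^{3\times3},\qquad w:=v-Az .
\]
Then $\abs A\leq3$ and $\abs w\leq4$. Since $v$ is balanced, \eqref{est:moments} gives
\begin{equation}\label{est:orth}
\int w\,d\mu=O(\la^{-2}),\qquad\int w\,\pi_\la^T\,d\mu=O(\la^{-2}).
\end{equation}

\textit{Step 1: A Poincar\'e inequality for $w$.}
Extend $w|_{\DD_\iota}$ to $\R^2$ by the inversion $x\mapsto\iota^2x/\abs x^2$, and write the extension as $W\circ\pi_\la$. Then $W\in H^1(S^2,\R^3)$ and $\abs W\leq4$, and by conformal invariance $\int_{S^2}\abs{\na W}^2=2\int_{\DD_\iota}\abs{\na w}^2$. By \eqref{eq:cap} and \eqref{est:orth}, the $L^2(S^2)$ inner products of $W$ with $1,y_1,y_2,y_3$ are $O(\la^{-2})$. These four functions span the eigenspaces of $-\Delta_{S^2}$ for the eigenvalues $0$ and $2$, and the next eigenvalue is $6$. Hence
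\begin{equation}\label{est:gap}
\int\abs w^2d\mu\leq\int_{S^2}\abs W^2\leq\tfrac16\int_{S^2}\abs{\na W}^2+C\la^{-4}\leq\tfrac13\norm{\na w}_{L^2(\Si)}^2+C\la^{-4}.
\end{equation}

\textit{Step 2: Proof that $\norm w_*\leqs\eps$.}
Consider the symmetric bilinear form
\[
Q(f,h):=\int_\Si\na f\cdot\na h\,dv_{g_\Si}-2\int f\cdot h\,d\mu .
\]
As $\abs v=1$, we have $Q(v,v)=2E(v)-2\mu(\Si)=2\de_v+O(\la^{-2})$.

By \eqref{eq:bubble} and \eqref{est:z}, the function $\xi:=-\Delta z-2\rho_\la^2z$ vanishes on $\DD_{\iota/2}$ and is $O(\la^{-1})$ on the annulus $\Om$. As $\na z$ has compact support in $\DD_\iota$, we also have $\int_\Om\xi\,dx=-2\int z\,d\mu=O(\la^{-2})$. The function $f:=Az+2w$ satisfies $\abs f\leqs1$. We integrate by parts, split $f$ into its mean over $\Om$ and the remainder, and apply the Poincar\'e inequality on $\Om$ to get
\[
\abs{Q(Az,f)}=\Big|\int_\Om A\xi\cdot f\,dx\Big|\leqs\la^{-2}+\la^{-1}\norm{\na f}_{L^2(\Om)}\leqs\la^{-2}+\la^{-1}\norm{\na w}_{L^2(\Si)}.
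\]
The last step uses that $\abs{\na z}\leqs\la^{-1}$ on $\Om$. Together with \eqref{est:gap}, this yields
\[
\tfrac13\norm{\na w}_{L^2(\Si)}^2-C\la^{-4}\leq Q(w,w)=Q(v,v)-Q(Az,f)\leq2\de_v+C\la^{-2}+C\la^{-1}\norm{\na w}_{L^2(\Si)}.
\]
So $\norm{\na w}_{L^2(\Si)}\leqs\eps$ by Young's inequality, and then $\norm w_*\leqs\eps$ by \eqref{est:gap}.

\smallskip
\textit{Step 3: Replacing $A$ by a rotation.}
On $\DD_\iota$ we have
\[
\big|\abs{A\pi_\la}^2-1\big|=\big|\abs{A\pi_\la}^2-\abs v^2\big|\leq4\abs{v-A\pi_\la}\leqs\abs w+\la^{-1}.
\]
Squaring, integrating against $\mu$ and using \eqref{eq:cap}, we find
\[
\int_{S^2}\big(y^T(A^TA-\Id)y\big)^2\,dy\leqs\eps^2 .
\]
The $L^2(S^2)$ norm of $y\mapsto y^TMy$ is a norm on the space of symmetric $3\times3$ matrices $M$, so $\abs{A^TA-\Id}\leqs\eps$. Each singular value $\sigma$ of $A$ thus satisfies $\abs{\sigma-1}\leq\abs{\sigma^2-1}\leqs\eps$. Hence there is $U\in O(3)$ with $\abs{A-U}\leqs\eps$, and $u:=Uz$ satisfies $\norm{v-u}_*\leqs\eps$.

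It remains to correct the orientation. On $\DD_{\iota/2}$ we have $u=U\pi_\la$, so there
\[
\CR u=(1-\det U)*du\qquad\text{and}\qquad\abs{\CR v-\CR u}\leq2\abs{\na(v-u)}+\sqrt2\,\rho_\la\abs{v-u}.
\]
Since $\la\geq2$, the norm $\norm{\na u}_{L^2(\DD_{\iota/2})}$ is bounded away from zero. With \eqref{eq:defect} we obtain
\[
\abs{1-\det U}\leqs\norm{\CR u}_{L^2(\DD_{\iota/2})}\leqs\norm{\CR v}_{L^2(\Si)}+\norm{v-u}_*\leqs\eps .
\]
So $\RR:=(\det U)U\in SO(3)$ satisfies $\abs{\RR-U}\leqs\eps$, and therefore $\norm{v-\RR z}_*\leqs\eps$.\qed

\section{Proof of Proposition \ref{prop:scale}}\label{sec:scale}

Let $v$ be a degree $1$ map with $\de_v\leq1$ that is balanced at $(a,\la)$, where for now $\la\geq2$. After rotating $v$, we may assume by Proposition \ref{prop:distance} that
\begin{equation}\label{eq:decomp}
v=-e_3+\zeta+w\quad\text{with}\quad\norm{\na w}_{L^2(\Si)}^2\leqs\de_v+\la^{-2}.
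\end{equation}

The real and imaginary parts of a holomorphic $1$-form are harmonic, and they span the cotangent space wherever the form does not vanish. By (C) and the compactness of $\Si$, there is hence a real $1$-form $\eta$ with
\[
d\eta=0,\qquad d*\eta=0,\qquad\eta(a)=dx_2,\qquad\norm\eta_{C^1(\Si)}\leqs1 .
\]
For $f,h\in H^1(\Si,\R^3)$ set
\[
P(f,h):=\int_\Si(f\times dh)\wedge\eta\in\R^3 .
\]
Since $f\times dh-h\times df=d(f\times h)$ and $\eta$ is closed, $P$ is symmetric. In particular it vanishes if either argument is constant.

We compare $P(v,v)$ with $P(\zeta,\zeta)$. As $*\eta$ is closed, $\int_\Si*dv\wedge\eta=-\int_\Si dv\wedge*\eta=0$. So by \eqref{eq:defect},
\begin{equation}\label{est:Pv}
\abs{P(v,v)}=\Big|\int_\Si\CR v\wedge\eta\Big|\leqs\de_v^\half .
\end{equation}
By \eqref{eq:bubble} we have $\zeta=\phi\rho_\la\,(x_1,x_2,\la^{-1})$, so
\[
\zeta\times d\zeta=\phi^2\rho_\la^2\,(x_1,x_2,\la^{-1})\times(dx_1,dx_2,0),
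\]
whose second component is $\la^{-1}\phi^2\rho_\la^2\,dx_1$. Write $\eta=\eta_1dx_1+\eta_2dx_2$ on $\DD_\iota$. As $\abs{\phi^2\eta_2-1}\leqs\abs x$ and $\int_{\R^2}\abs x\rho_\la^2\,dx\leqs\la^{-1}$, we obtain
\begin{equation}\label{est:Pz}
e_2\cdot P(\zeta,\zeta)=\la^{-1}\int\phi^2\eta_2\,d\mu=4\pi\la^{-1}+O(\la^{-2}).
\end{equation}
Finally, $P(v,v)-P(\zeta,\zeta)=P(2\zeta+w-\bar w,w)$. The Cauchy--Schwarz and Poincar\'e inequalities on $\Si$, followed by \eqref{est:z} and \eqref{eq:decomp}, therefore give
\begin{equation}\label{est:Pdiff}
\abs{P(v,v)-P(\zeta,\zeta)}\leqs\norm\zeta_{L^2(\Si)}^2+\norm{\na w}_{L^2(\Si)}^2\leqs\de_v+\la^{-2}\log\la .
\end{equation}
Combining \eqref{est:Pv}, \eqref{est:Pz} and \eqref{est:Pdiff} with $\de_v\leq1$, we arrive at
\[
4\pi\la^{-1}\leq C\de_v^\half+C\la^{-2}\log\la
\]
for a constant $C=C(\Si,g_\Si)$. Choose $\La\geq2$ so that $C\la^{-1}\log\la\leq2\pi$ for all $\la\geq\La$. For such $\la$ the last term can be absorbed into the left-hand side, which gives $\la^{-1}\leqs\de_v^\half$.\qed

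\end{document}
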